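\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\uX}{\underline{\mathcal{X}}}
\DeclareMathOperator{\med}{med}

\title{Ample completions of two-dimensional partial cubes via trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Chepoi, Knauer, and Philibert that every partial cube of VC-dimension at most 2 is contained in an ample partial cube of VC-dimension at most 2. We show that each hyperplane of such a graph extends to an isometric tree inside the corresponding contraction. Replacing the hyperplanes by these trees, one after another, produces the completion. The construction creates no new shattered set, so the completion has the least possible number of vertices.
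\end{abstract}

\maketitle

\section{Introduction}

A family $S$ of subsets of a finite set $U$ \emph{shatters} $X\subseteq U$ if each subset of $X$ is the trace on $X$ of a member of $S$. The largest size of a shattered set is the \emph{VC-dimension} of $S$. A family always shatters at least as many sets as it has members, and it is called \emph{ample} (also lopsided or extremal) when the two numbers are equal \cite{La,BoRa,BaChDrKo}. A family can also be viewed as an induced subgraph of a hypercube. If this subgraph is isometric, then it is a \emph{partial cube}. Partial cubes of VC-dimension at most 2 are called \emph{two-dimensional}.

Ample families of VC-dimension $d$ have labeled sample compression schemes of size $d$ \cite{MoWa}, and such schemes pass to subfamilies. This motivated the question of which families can be completed to ample ones of comparable VC-dimension \cite{RuRuBa,MoWa}. In general, an exponential increase of the dimension is unavoidable \cite{ChChHaMoYe}. On the positive side, Chepoi, Knauer, and Philibert \cite[Theorem 35]{ChKnPh} proved that \emph{every two-dimensional partial cube can be completed to an ample partial cube of VC-dimension at most $2$}.

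Their proof, the only one we know of, rests on a structure theory. They show that maximal convex full subdivisions of complete graphs are gated, determine the gated hulls of 6-cycles, and prove that the convex hulls of longer isometric cycles are gated region graphs of pseudoline arrangements. They then complete the graph in two stages, first to a complex of oriented matroids (COM) and then to an ample partial cube, using the excluded-minor characterizations of Knauer and Marc \cite{KnMa}.

In this paper, we prove the completion theorem directly; see Theorem~\ref{thm:main}. We neither use nor reprove the structure theory of \cite{ChKnPh}. We treat one coordinate $i$ at a time. The edges of direction $i$ of a two-dimensional partial cube $G$ form a family of VC-dimension at most 1, the \emph{hyperplane} $H_i$. The main point is that the median of any three vertices of $H_i$ lies in the graph $\pi_i(G)$ obtained by contracting these edges (Lemma~\ref{lem:median}). Consequently, $H_i$ extends to an isometric tree $T$ \emph{inside} $\pi_i(G)$. Adding the prism $T\,\square\,K_2$ to $G$ preserves both isometry and the collection of shattered sets, and it provides a square for each shattered pair containing $i$. One pass through the coordinates finishes the proof. The only result that we use without proof is the sandwich lemma.

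Two ingredients come from earlier work. Lemma~\ref{lem:separation} collects known facts on contractions and isometric expansions; see \cite{Ch} and \cite[Section 3]{ChKnPh}. The tree structure of families of VC-dimension 1 goes back to Buneman \cite{Bu}; see also Ben-David \cite{BD} for a rooted version. It is used in \cite[Proposition 9]{ChKnPh} to place each hyperplane in an isometric tree of the ambient hypercube. What is new here is that the tree can be found in the contraction, and that this fact suffices for the completion.

\section{Preliminaries}

\subsection{Partial cubes and ample families}
Let $U=\{1,\ldots,m\}$. The vertices of the hypercube $Q(U)$ are the subsets of $U$, and the distance between $x$ and $y$ is $|x\triangle y|$. We identify a set family with the subgraph of $Q(U)$ that it induces. A \emph{geodesic} is a shortest path of the hypercube. A family is \emph{isometric} if any two of its members are joined by a geodesic within the family, and a \emph{partial cube} is a nonempty isometric family.

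The geodesics between $x$ and $y$ lie in the \emph{subcube} $[x,y]:=\{z: x\cap y\subseteq z\subseteq x\cup y\}$. If $z\in[x,y]$, then an $(x,z)$-geodesic followed by a $(z,y)$-geodesic is a geodesic. A subcube containing $x$ and $y$ contains $[x,y]$. The \emph{median} $\med(a,b,c)$ consists of the elements that belong to at least two of $a,b,c$. \emph{Twisting} by a set $w$ is the automorphism $x\mapsto x\triangle w$ of the hypercube. It preserves subcubes, medians, and shattered sets.

A family $S$ \emph{strongly shatters} $X$ if it contains an \emph{$X$-cube}, i.e., a subcube $[x,y]$ with $x\triangle y=X$. Let $\oX(S)$ and $\uX(S)$ be the collections of shattered and of strongly shattered sets, so that $\uX(S)\subseteq\oX(S)$. The \emph{sandwich lemma} (see \cite{BoRa,BaChDrKo}) states that $|\uX(S)|\le |S|\le|\oX(S)|$ for every family $S$. In particular, $S$ is ample as soon as all its shattered sets are strongly shattered.

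\subsection{Halfspaces, hyperplanes, and contractions}
For a partial cube $G$ and $i\in U$, we view the two \emph{halfspaces}
$$G_i^-:=\{x: x\in G,\ i\notin x\}\qquad\text{and}\qquad G_i^+:=\{x\setminus\{i\}: x\in G,\ i\in x\}$$
as families in $Q(U\setminus\{i\})$. Both are isometric, since a geodesic between two sets that agree on $i$ never changes $i$. The \emph{hyperplane} and the \emph{contraction} of $G$ in direction $i$ are
$$H_i:=G_i^-\cap G_i^+\qquad\text{and}\qquad \pi_i(G):=G_i^-\cup G_i^+.$$

\begin{lemma}\label{lem:separation}
Let $G$ be a partial cube and $i\in U$.
\begin{itemize}
\item[(i)] Every subcube of $Q(U\setminus\{i\})$ that meets both $G_i^-$ and $G_i^+$ meets $H_i$.
\item[(ii)] $\pi_i(G)$ is isometric.
\item[(iii)] Let $X\subseteq U\setminus\{i\}$. Then $G$ shatters $X$ if and only if $\pi_i(G)$ shatters $X$, and $G$ shatters $X\cup\{i\}$ if and only if $H_i$ shatters $X$.
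\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in G_i^-$ and $y\in G_i^+$. A geodesic in $G$ from $x$ to $y\cup\{i\}$ passes from some $h$ to $h\cup\{i\}$. Then $h\in H_i\cap[x,y]$, which proves (i). Joining $x$ to $h$ in $G_i^-$ and $h$ to $y$ in $G_i^+$ proves (ii). The first part of (iii) is immediate. For the second, $G$ shatters $X\cup\{i\}$ exactly when each subcube $\{z\subseteq U\setminus\{i\}: z\cap X=Y\}$ with $Y\subseteq X$ meets both halfspaces. By (i), this holds exactly when each of these subcubes meets $H_i$.
\end{proof}

\section{Hyperplanes and isometric trees}

In this section, we extend a hyperplane to a tree of the contraction. We fix a two-dimensional partial cube $G$ and a coordinate $i$ with $H_i\neq\varnothing$. By Lemma~\ref{lem:separation}(iii), $H_i$ shatters no pair of elements. Our aim is the following statement.

\begin{proposition}\label{prop:tree}
There is an isometric tree $T$ with $H_i\subseteq T\subseteq\pi_i(G)$ and $\oX(T)=\oX(H_i)$.
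\end{proposition}

\subsection{Medians}
We first locate the branching vertices of the tree.

\begin{lemma}\label{lem:median}
If $a,b,c\in H_i$, then $\med(a,b,c)\in\pi_i(G)$.
\end{lemma}

\begin{proof}
Twisting by the median, we may assume that $a,b,c$ are pairwise disjoint, and we have to show that $\varnothing\in\pi_i(G)$. Among all triples of pairwise disjoint members of $H_i$, choose $a,b,c$ with $|a|+|b|+|c|$ minimum. We may assume that all three are nonempty. Let $Q:=[\varnothing,a\cup b\cup c]$. Call $\{j,k\}$ a \emph{mixed pair} if $j$ and $k$ lie in two different sets among $a,b,c$.

No $h\in H_i\cap Q$ contains a mixed pair, because $h,a,b,c$ would shatter it. Thus $h$ is a subset of one of $a,b,c$, and it equals that set by minimality. Hence $H_i\cap Q=\{a,b,c\}$, and Lemma~\ref{lem:separation}(i) gives:
\begin{equation}\label{eq:miss}
\text{a subcube of $Q$ containing none of $a,b,c$ misses one of the two halfspaces.}
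\end{equation}
Say that a halfspace \emph{covers} a mixed pair $\{j,k\}$ if it meets the subcube $\{x\in Q: j,k\in x\}$. By \eqref{eq:miss}, each mixed pair is covered by at most one halfspace.

Let $(j,k,\ell)\in a\times b\times c$. By \eqref{eq:miss}, one of the halfspaces misses the subcube $\{x\in Q: j,k,\ell\notin x\}$. Take a geodesic from $a$ to $b$ in this halfspace. Its vertices lie in $Q$ and avoid $\ell$, so each of them contains $j$ or $k$. The geodesic therefore adds $k$ before it removes $j$, and the halfspace covers $\{j,k\}$. By symmetry, it also covers $\{j,\ell\}$ and $\{k,\ell\}$.

Thus the three pairs of each triple in $a\times b\times c$ are covered by one and the same halfspace. Two triples that differ in a single entry share a pair, so they determine the same halfspace. Changing one entry at a time, we see that a single halfspace covers all mixed pairs. The other halfspace covers none, so a geodesic from $a$ to $b$ in it removes all of $a$ before it adds any element of $b$. This geodesic passes through $\varnothing$.
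\end{proof}

\subsection{Construction of the tree}
It remains to join the medians by geodesics of $\pi_i(G)$.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
After twisting, we may assume that $\varnothing\in H_i$. Call a family $T$ \emph{tree-like} if, for each $t\in T$, the family $T_t:=\{t\cap r: r\in T\}$ is contained in $T$ and is a chain under inclusion. In this case $T_t$ consists of the members of $T$ that are subsets of $t$.

Let $M:=\{h\cap h': h,h'\in H_i\}$. Since $h\cap h'=\med(\varnothing,h,h')$, Lemma~\ref{lem:median} gives $H_i\subseteq M\subseteq\pi_i(G)$. For each $h\in H_i$, the family $C_h:=\{h\cap h': h'\in H_i\}$ is a chain. Indeed, if $j\in(h\cap h')\setminus h''$ and $k\in(h\cap h'')\setminus h'$, then $\varnothing,h,h',h''$ shatter $\{j,k\}$. Now for $t=h\cap h'$ and $r=g\cap g'$ in $M$, the set $t\cap r=(h\cap h')\cap(h\cap g)\cap(h\cap g')$ belongs to the chain $C_h\subseteq M$. Hence $M$ is tree-like.

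Let $T$ be maximal among the tree-like families with $M\subseteq T\subseteq\pi_i(G)$ whose members are subsets of $\bigcup H_i$. Let $t\in T$ be nonempty, and let $s$ be its predecessor in the chain $T_t$. We assert that $|t\setminus s|=1$. Otherwise, since $\pi_i(G)$ is isometric, it contains a set $x$ with $s\subsetneq x\subsetneq t$, and $x\notin T$. For each $r\in T$, there are two possibilities:
\begin{itemize}
\item $t\subseteq r$. Then $r\cap x=x$, and $x$ fits between the consecutive members $s$ and $t$ of $T_r$.
\item $r\cap t\subseteq s$. Then $r\cap x=r\cap t$, which already belongs to $T_r$.
\end{itemize}
In both cases $r\cap x$ also lies in the chain $T_t\cup\{x\}$. Hence $T\cup\{x\}$ is tree-like, contrary to the maximality of $T$.

Thus every nonempty $t\in T$ has exactly one neighbor in $T$ below it, so $T$ is a tree, and each chain $T_t$ is a geodesic from $\varnothing$ to $t$. For $t,r\in T$, the chains $T_t$ and $T_r$ both pass through $t\cap r\in[t,r]$, so $T$ is isometric. If $T$ shattered a pair $X$, then for any $t\in T$ containing $X$ the chain $T_t$ would shatter $X$ too, which is impossible. Finally, $T$ and $H_i$ both contain $\varnothing$ and have the same union, so they shatter the same singletons. Therefore $\oX(T)=\oX(H_i)$.
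\end{proof}

\section{Completion to ample partial cubes}

We can now prove the completion theorem, in the following more precise form.

\begin{theorem}\label{thm:main}
Every two-dimensional partial cube $G\subseteq Q(U)$ is an isometric subgraph of an ample partial cube $G^{\top}\subseteq Q(U)$ with $\oX(G^{\top})=\oX(G)$. In particular, $G^{\top}$ has the same VC-dimension as $G$.
\end{theorem}

The next lemma shows that a hyperplane may be enlarged freely, provided that it becomes isometric and stays inside the contraction.

\begin{lemma}\label{lem:prism}
Let $G$ be a partial cube, let $T$ be an isometric family with $H_i\subseteq T\subseteq\pi_i(G)$, and let $P:=T\cup\{t\cup\{i\}: t\in T\}$. Then $G':=G\cup P$ is a partial cube whose hyperplane and contraction in direction $i$ are $T$ and $\pi_i(G)$.
\end{lemma}

\begin{proof}
The halfspaces of $G'$ are $G_i^-\cup T$ and $G_i^+\cup T$. Their intersection is $T$ and their union is $\pi_i(G)$.

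Both $G$ and the prism $P$ are isometric. To prove that $G'$ is isometric, it thus suffices to find, for $x\in G$ and $z\in P\setminus G$, a vertex of $G\cap P$ in $[x,z]$. Twisting by $\{i\}$ if necessary, assume that $i\notin z$. Then $z\in T\setminus G_i^-\subseteq G_i^+$. If $i\in x$, then $z\cup\{i\}$ is such a vertex. If $i\notin x$, then $x\in G_i^-$, and by Lemma~\ref{lem:separation}(i) the subcube $[x,z]$ contains a vertex of $H_i\subseteq G\cap P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i\in U$. We construct a partial cube $G'\supseteq G$ with $\oX(G')=\oX(G)$ in which every shattered set containing $i$ is strongly shattered.

If $H_i=\varnothing$, then no shattered set contains $i$ by Lemma~\ref{lem:separation}(iii), and we take $G'=G$. Otherwise, let $T$ be the tree of Proposition~\ref{prop:tree} and let $G'$ be the partial cube of Lemma~\ref{lem:prism}. In direction $i$, the graphs $G$ and $G'$ have the same contraction, and their hyperplanes $H_i$ and $T$ shatter the same sets. By Lemma~\ref{lem:separation}(iii), $\oX(G')=\oX(G)$. A shattered set containing $i$ is either $\{i\}$, or a pair $\{i,j\}$ such that $T$ shatters $\{j\}$. In the first case, any vertex of $T$ gives an $\{i\}$-cube of the prism $P\subseteq G'$. In the second case, the connected graph $T$ has an edge of direction $j$, and this edge gives an $\{i,j\}$-cube of $P$.

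The graph $G'$ is again a two-dimensional partial cube, so we can apply this step successively for $i=1,\ldots,m$. Let $G^{\top}$ be the resulting partial cube. The shattered sets never change, and a cube that is present at some step is never removed. Hence $\uX(G^{\top})=\oX(G^{\top})=\oX(G)$, and $G^{\top}$ is ample. Since $G$ is isometric in $Q(U)$, it is isometric in $G^{\top}$.
\end{proof}

\begin{corollary}
The completion $G^{\top}$ has $|\oX(G)|$ vertices, and no ample family containing $G$ has fewer.
\end{corollary}

\begin{proof}
If $A\supseteq G$ is ample, then $|A|=|\oX(A)|\ge|\oX(G)|=|\oX(G^{\top})|=|G^{\top}|$.
\end{proof}

\begin{example}
Let $G$ be the full subdivision of $K_n$ with $n\ge4$, formed by all subsets of $\{1,\ldots,n\}$ of size 1 or 2. The hyperplane $H_n$ consists of $\{1\},\ldots,\{n-1\}$, the tree $T$ is the star with center $\varnothing$, and our step adds the single vertex $\varnothing$ to $G$. If $G$ is a cycle of length $2k\ge6$, then $H_i$ consists of two opposite vertices of the cycle $\pi_i(G)$. The tree $T$ is one of the two paths between them, and our step adds a path on $k-2$ vertices. Thus, on these two kinds of cells, Lemma~\ref{lem:prism} specializes to the two completion operations of \cite[Section 6]{ChKnPh}.
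\end{example}

\section{Final remarks}

Neither hypothesis of Theorem~\ref{thm:main} can be dropped. There is a non-isometric family of VC-dimension 2 with no ample completion of VC-dimension 2 \cite[Section 9]{ChKnPh}, and there is a partial cube of VC-dimension 3 with no ample completion of VC-dimension 3 \cite{ChKnPh2}.

On the other hand, Lemmas~\ref{lem:separation} and~\ref{lem:prism} hold in every dimension. Chepoi, Knauer, and Philibert \cite{ChKnPh2} conjectured that the tope graph of every COM has an ample completion of the same VC-dimension. It would be interesting to know whether each hyperplane of such a graph has an ample completion with the same shattered sets inside the corresponding contraction, in analogy with Proposition~\ref{prop:tree}.

\end{document}
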